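# A SHORT PROOF OF ROBUSTNESS IN GAUSSIAN STOCHASTIC PROCESS EMULATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Gu, Wang and Berger that, under the reference prior, the marginal posterior mode of a Gaussian Stochastic Process (GaSP) is robust in the range and log inverse range parameterizations. One factorization of the correlation matrix treats the power exponential, spherical, rational quadratic and Matérn families together, for any mean basis and any design, and no tail rates are computed. The argument also covers smooth correlation functions, for which an assumption of the original proof is known to fail. A null set of output vectors is excluded, and we show that the theorem is false without some such exclusion. The version with a nugget follows from the same proof.

*Keywords and phrases:* Gaussian stochastic process, product correlation, reference prior, posterior mode, robust parameter estimation

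**1. Introduction.** A GaSP emulator of a computer model degenerates if its estimated correlation matrix is the identity or the matrix of ones. Gu, Wang and Berger ([5]) call an estimator *robust* when it avoids both. Their main result, Theorem 3.1 of [5], asserts that the marginal posterior mode under the reference prior ([3, 9]) is robust for four families of product correlation functions, if the mode is taken in the range parameters or in their log inverses.

The proof in [5] expands each factor of the correlation matrix to second order. It derives tail rates for the likelihood and for the Fisher determinant, using matrix lemmas from [3, 10] and separate calculations according to whether the mean contains an intercept. These rates are then compared family by family. The first-order matrix in the expansion is assumed to be nonsingular. Paulo ([9]) noticed that this fails for the Gaussian correlation. Muré ([8]) showed that it also fails for the rational quadratic and smooth Matérn correlations, and proved posterior propriety for these in the isotropic case. The review [4] records that the gap remains for product correlations. We know of no other proof of the robustness theorem.

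Our proof writes the correlation matrix in a basis of monomials, where it becomes uniformly well conditioned after a diagonal scaling. This bounds the likelihood and the prior at once, which settles the range parameterization. In the log inverse range parameterization, the prior is the volume spanned by $p+1$ bounded matrices. An approximate Euler relation makes these matrices nearly dependent in the tails, except where the likelihood is already small.

Several ingredients come from earlier work. Hadamard's inequality is used as in [5], and an Euler relation also underlies the row and column operations there. The contrast form of the posterior, and the idea of bounding the likelihood by an eigenvalue ratio for generic outputs, are taken from [8], which has one range parameter. Scaled Vandermonde factorizations are a standard tool for nearly flat kernels ([2]), and the mixture representation we use is Schoenberg's ([12]). The step that shortens the proof is that good conditioning after diagonal scaling survives both mixtures and Kronecker products, so it has to be checked for only one function of one variable.

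The theorem is printed in [5] with no condition on the outputs, and in that literal form it is false (see the Appendix). Under the assumptions of [5], we prove it for every output vector that is not a constant plus a mean function. Without those assumptions, we prove it for every output vector outside an explicit finite union of proper subspaces.

Section 2 sets up the model. Section 3 proves the theorem, and Section 4 adds a nugget. Section 5 concludes.

## 2. Gaussian stochastic processes.

2.1. *Background.* Let $x_1,\dots,x_n\in\mathbb R^p$ be distinct inputs, $n\ge2$. The outputs are modeled as $y\sim N(H\theta,\sigma^2R)$, where $H$ is $n\times q$ of rank $q<n$ and

$$R=R_1\circ\cdots\circ R_p,\qquad (R_l)_{ij}=c_l(|x_{il}-x_{jl}|/\gamma_l).$$

Here $\circ$ is the entrywise product, and each $c_l$ is a function in Table 1 with its own fixed roughness $\alpha_l$. We write $\beta_l=1/\gamma_l$, $\xi_l=\log\beta_l$ and $\partial_l=\partial/\partial\xi_l$.

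| | $c(u)$ | Form near $0$ | $c'(u)$ as $u\to\infty$ |
|---|---|---|---|
| Power exponential | $\exp(-u^\alpha)$, $0<\alpha\le2$ | $f(u^\alpha)$ | $o(u^{-2})$ |
| Spherical | $(1-\frac32u+\frac12u^3)1_{[u\le1]}$ | $f(u)$ | $0$ |
| Rational quadratic | $(1+u^2)^{-\alpha}$, $\alpha>0$ | $f(u^2)$ | $O(u^{-2\alpha-1})$ |
| Matérn | $\frac{u^\alpha\mathcal K_\alpha(u)}{2^{\alpha-1}\Gamma(\alpha)}$, $\alpha>0$ | $f(u^2)+u^{2\alpha}g(u^2)$ | $o(u^{-2})$ |

TABLE 1. *The correlation functions. Here $f$ and $g$ denote convergent power series. For integer $\alpha$, the second Matérn term carries a factor $\log u$ ([1], Sections 9.6–9.7).*

We use three properties of these functions.

**(P1)** *There is a random variable $\zeta>0$ with $c(u)=\mathrm E[\operatorname{sinc}(\zeta u)]$, where $\operatorname{sinc}u=(\sin u)/u$.*

Indeed, $c(\|x\|)$ is positive definite on $\mathbb R^3$: the spherical function is the normalized self-convolution of the indicator of a ball, and the others are scale mixtures of Gaussian correlations. By Bochner's theorem, it is the characteristic function of a rotation-invariant random vector. A coordinate of that vector is its length $\zeta$ times an independent uniform variable on $[-1,1]$, and $P(\zeta=0)=c(\infty)=0$.

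**(P2)** *Let $\phi(\beta)$ be a finite linear combination of functions $c(\beta d)$, $d\ge0$. Either $\phi$ vanishes for all small $\beta$, or it is nonzero for all small $\beta$ and $\beta\phi'(\beta)/\phi(\beta)$ has a finite limit as $\beta\to0$.*

By Table 1, $\phi$ has a termwise differentiable expansion $\sum_j(a_j+\tilde a_j\log\beta)\beta^{\rho_j}$ with $\rho_j\uparrow\infty$. The limit is the exponent of the first nonzero term, which we call the leading exponent.

**(P3)** *The function $c$ is nonnegative and continuously differentiable on $(0,\infty)$. As $u\to\infty$, $c(u)\to0$ and $uc'(u)\to0$. Also $u^2c'(u)\to0$, unless $c$ is rational quadratic with $\alpha\le1/2$.*

2.2. *Marginal likelihood and marginal posterior.* Put $m=n-q$ and $Q=R^{-1}-R^{-1}H(H^TR^{-1}H)^{-1}H^TR^{-1}$. Integrating out $(\theta,\sigma^2)$ against $1/\sigma^2$ (the case $a=1$ of [5]) gives

$$L\propto|R|^{-1/2}\,|H^TR^{-1}H|^{-1/2}\,(y^TQy)^{-m/2}.$$

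The reference prior for $\gamma$ is $|I^*|^{1/2}$. With $W_l=(\partial R/\partial\gamma_l)Q$, the symmetric matrix $I^*$ has first row $(m,\operatorname{tr}W_1,\dots,\operatorname{tr}W_p)$ and remaining entries $\operatorname{tr}(W_jW_l)$. We assume that this prior is not identically zero, since otherwise there is no posterior.

Let the columns of $A$ be an orthonormal basis of $\operatorname{span}(H)^\perp$, and put

$$z=A^Ty,\qquad \Sigma=A^TRA,\qquad V_l=\Sigma^{-1/2}(\partial_l\Sigma)\Sigma^{-1/2}.$$

The standard identities $Q=A\Sigma^{-1}A^T$ and $|R|\,|H^TR^{-1}H|=|H^TH|\,|\Sigma|$ ([6, 8]) allow us to take

$$L=|\Sigma|^{-1/2}(z^T\Sigma^{-1}z)^{-m/2}.\tag{2.1}$$

They also show that the unnormalized posterior densities of $\xi$ and $\gamma$ are

$$G_\xi=L\operatorname{vol}(I_m,V_1,\dots,V_p),\qquad G_\gamma=\beta_1\cdots\beta_p\,G_\xi,\tag{2.2}$$

where vol is the square root of the Gram determinant in the trace inner product.

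Matrix norms are Frobenius norms. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants that do not depend on $\gamma$.

**3. Robust parameter estimation.** We first state the robustness criterion and the condition on the outputs. The theorem is then deduced from two lemmas, which are proved in the supplementary materials below.

3.1. *Robust estimation.*

DEFINITION 3.1. *The posterior mode is robust if the density attains its maximum on $(0,\infty)^p$, and every maximizer has $R\ne I_n$ and $R\ne1_n1_n^T$.*

It suffices to show that the density tends to zero as $\|\xi\|\to\infty$. Being continuous and not identically zero, it then attains a positive maximum. There $R\neq1_n1_n^T$, because $c_l(u)<1$ for $u>0$. If $R=I_n$, which the spherical function permits, the off-diagonal entries of $R$ are at their minimum. All the $V_l$ then vanish, so the density is zero and the point is not a maximizer.

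Suppose that coordinate $l$ takes $r_l$ distinct values in the design. For $k=(k_1,\dots,k_p)$ with $0\le k_l<r_l$, define the monomial vector $x^k=(\prod_lx_{il}^{k_l})_{i=1}^n$, and put $b_k=A^Tx^k$.

ASSUMPTION 3.1. *At least one of the following holds.*

*(a) The vector $y$ is not a linear combination of the columns of $H$ and fewer than $m$ of the vectors $x^k$.*

*(b) The vector $y$ is not in $\operatorname{span}(1_n,H)$ and, for each $l$,*

$$R_l=1_n1_n^T+\nu_l(\gamma_l)\{D_l+o(1)\}\quad\text{as }\gamma_l\to\infty,\tag{3.1}$$

*where $\nu_l>0$, and $v^TD_lv>0$ for every nonzero $v\perp1_n$.*

Condition (a) excludes finitely many proper subspaces. It therefore holds with probability one under the model, for every design and all functions in Table 1.

Condition (b) contains the setting of the proof in [5]. Assumption 3.2 there requires (3.1) with $D_l$ symmetric and nonsingular and $1_n^TD_l^{-1}1_n\ne0$. Such a $D_l$ is positive semidefinite on $1_n^\perp$, because $R_l$ is. If $v\perp1_n$ and $v^TD_lv=0$, then $D_lv$ is a multiple of $1_n$. Thus $v$ is a multiple of $D_l^{-1}1_n$, which forces $v=0$. The requirement on $R_l$ in (b) is met by the spherical function, the power exponential with $\alpha<2$ and the Matérn with $\alpha<1$, when no coordinate value is repeated ([11, 8]).

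3.2. *Robustness results.* We begin with one coordinate. Take $c$ from Table 1 and distinct real numbers $s_1,\dots,s_r$. Let $C=(c(\beta|s_i-s_j|))$, and let $U=(s_i^k)$, $0\le k<r$, be the Vandermonde matrix. Write

$$M=U^{-1}CU^{-T}=TKT,\qquad T=\operatorname{diag}(t_0,\dots,t_{r-1}),\quad t_k=M_{kk}^{1/2},$$

so that $K$ has unit diagonal. A dot denotes the derivative in $\xi=\log\beta$, and we put $\varepsilon=\|T^{-1}\dot T\|+\|\dot K\|$.

LEMMA 3.1. *(One coordinate.) The matrix $M$ is positive definite, and the following hold.*

*(i) There is $\delta>0$ such that $K\succeq\delta I_r$ for all $\beta>0$.*

*(ii) As $\beta\to0$, $T^{-1}\dot T$ converges and $\dot K\to0$.*

*(iii) As $\beta\to\infty$, $T$ has a nonsingular limit and $\varepsilon\to0$. If $u^2c'(u)\to0$, then $\beta\varepsilon\to0$.*

*In particular, $\varepsilon$ is bounded.*

Apply the lemma to the distinct values of each coordinate $l$, obtaining $U_l$, $T_l$, $K_l$, $t_{l,j}$ and $\varepsilon_l$. From here on, $T=\bigotimes_lT_l$ and $K=\bigotimes_lK_l$. The diagonal entries of $T$ are the weights $t_k=\prod_lt_{l,k_l}$.

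The matrix $X$ with columns $x^k$ consists of $n$ different rows of the invertible matrix $\bigotimes_lU_l$, and $R=XTKTX^T$. Hence $B=A^TX$, whose columns are the $b_k$, has rank $m$. The eigenvalues of $K$ lie between two positive constants, so

$$\Sigma=BTKTB^T,\qquad v^T\Sigma v\asymp\sum_kt_k^2\,(b_k^Tv)^2\quad\text{uniformly in }v\in\mathbb R^m.\tag{3.2}$$

Put $Z=\Sigma^{-1/2}BT$ and $\Lambda_l=T^{-1}\partial_lT$. Then $ZKZ^T=I_m$, so $Z$ is bounded. Differentiating (3.2) gives

$$V_l=Z(\Lambda_lK+K\Lambda_l+\partial_lK)Z^T,\qquad \|V_l\|\lesssim\varepsilon_l\lesssim1.\tag{3.3}$$

This controls the prior. The next lemma controls the likelihood.

LEMMA 3.2. *(The marginal likelihood.) Let $\lambda$ be the smallest eigenvalue of $\Sigma$, and let $t_*=\max\{t_k:b_k\ne0\}$. Under Assumption 3.1,*

$$L\lesssim\lambda^{1/2}/t_*\lesssim1.$$

We can now prove the theorem of [5].

THEOREM 3.1. *Let each $c_l$ be any function in Table 1, and let Assumption 3.1 hold. Then $G_\xi\to0$ as $\|\xi\|\to\infty$. The same is true of $G_\gamma$, provided that $\alpha_l>1/2$ for each rational quadratic factor. The corresponding posterior modes are therefore robust.*

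PROOF. *The $\gamma$ parameterization.* Hadamard's inequality, (2.2), (3.3) and Lemma 3.2 give

$$G_\gamma\lesssim\prod_l\beta_l\varepsilon_l.$$

By Lemma 3.1 and (P3), each factor is bounded and tends to zero as $\xi_l\to\pm\infty$. Thus $G_\gamma\to0$.

*The $\xi$ parameterization.* Given a sequence with $\|\xi\|\to\infty$, it is enough to find a subsequence on which $G_\xi\to0$. Choose one on which $\xi/\|\xi\|$ converges to a unit vector $w$, and on which $t_*=t_{k_*}$ for a fixed index $k_*$.

If $w_l\ne0$, then $\xi_l\to+\infty$ or $\xi_l\to-\infty$. By Lemma 3.1, there are therefore numbers $e_k$ such that

$$\sum_lw_l\Lambda_l\to\operatorname{diag}(e_k),\qquad\sum_lw_l\,\partial_lK\to0,\qquad\frac{\log t_k}{\|\xi\|}\to e_k.\tag{3.4}$$

For the last limit, write $\log t_k=\sum_l\log t_{l,k_l}$. The $l$th term has bounded derivative in $\xi_l$, so it is $o(\|\xi\|)$ if $w_l=0$. If $w_l\neq0$, its ratio to $\xi_l$ has the same limit as its derivative.

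Put $\kappa=e_{k_*}$ and $E=\operatorname{diag}(e_k-\kappa)$. From (3.3), (3.4) and $ZKZ^T=I_m$ we obtain the approximate Euler relation

$$Y:=\sum_lw_lV_l-2\kappa I_m=Z(EK+KE)Z^T+o(1).$$

Hence $\|Y\|\lesssim\|ZE\|+o(1)$. Column $k$ of $Z$ has norm at most $t_k\|b_k\|\lambda^{-1/2}$, so Lemma 3.2 gives

$$L\,\|Y\|\lesssim\sum_{k:\,b_k\ne0}|e_k-\kappa|\,\frac{t_k}{t_*}+o(1).$$

In this sum, $t_k/t_*=\exp\{\|\xi\|(e_k-\kappa+o(1))\}\le1$. So either $e_k=\kappa$, or $e_k<\kappa$ and $t_k/t_*\to0$. It follows that $L\|Y\|\to0$.

Finally, choose $l$ with $w_l\ne0$. Replacing $V_l$ by $Y$ multiplies the volume in (2.2) by $|w_l|$. The other $V_j$ are bounded, so Hadamard's inequality gives $G_\xi\lesssim L\|Y\|/|w_l|\to0$. □

**4. Robust inference with a nugget.** Replace $R$ by $R+\eta I_n$, and form the reference prior with $\eta>0$ as an additional parameter. Put $\tau=\log\eta$. The argument above also yields Theorem 4.1 of [5].

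THEOREM 4.1. *Under Assumption 3.1, the posterior density of $(\xi,\tau)$ tends to zero as $\|(\xi,\tau)\|\to\infty$. So does that of $(\gamma,\tau)$, provided that $\alpha_l>1/2$ for each rational quadratic factor. The corresponding modes are robust and have $0<\hat\eta<\infty$.*

PROOF. The matrix $\Sigma+\eta I_m$ has the form (3.2), with $B$, $T$ and $K$ replaced by

$$(B,\ I_m),\qquad\operatorname{diag}(T,\ e^{\tau/2}I_m),\qquad\operatorname{diag}(K,\ I_m).$$

For the new coordinate $\xi_{p+1}=\tau$, the matrix $\Lambda_{p+1}$ is constant and $\partial_{p+1}K=0$. So (3.3) persists and $V_{p+1}$ is bounded.

The smallest eigenvalue has increased by $\eta$. Hence no new column enters the space $F$ in the proof of Lemma 3.2, and that proof is otherwise unchanged. The second part of the proof of Theorem 3.1 now applies to $(\xi,\tau)$.

The density of $(\gamma,\tau)$ is $\lesssim\prod_{l\le p}\beta_l\varepsilon_l$ uniformly in $\tau$, so it tends to zero as $\|\xi\|\to\infty$. For bounded $\xi$, it is at most a constant times the density of $(\xi,\tau)$. Robustness follows as in Section 3.1. □

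**5. Concluding remarks.** The proof uses only (P1)–(P3), so the factors may come from different families and the design may be a lattice or a Latin hypercube. The densities vanish on the entire boundary of the parameter space, including where only some ranges tend to infinity. Assumption 3.1 is sufficient, and we do not claim that robustness fails for every output vector it excludes. Posterior propriety is not needed to define the mode and has not been treated here.

**Appendix: A condition on the outputs is necessary.** Let $p=1$ and $\beta\to0$. If $\mu_i$ are the eigenvalues of $V_1$, then

$$\operatorname{vol}(I_m,V_1)^2=\sum_{i<j}(\mu_i-\mu_j)^2.$$

For fixed $v\ne0$, the quantity $\partial_1\log(v^T\Sigma v)$ is a Rayleigh quotient of $V_1$. By (P2), it tends to the leading exponent of $v^T\Sigma v$. If two vectors have different leading exponents, it follows that $G_\xi\gtrsim L$ and $G_\gamma\gtrsim\beta L$.

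*Linear outputs.* Take $n=4$, $H=1_4$ and $y_i=x_i$. Suppose that $c(u)=1-au^2+O(u^4)$ with $a>0$. This includes the Gaussian, rational quadratic and Matérn $5/2$ correlations.

For $k\ge1$, row $k$ of $U^{-1}$, denoted $v_k^T$, is orthogonal to $1_4$. Its inner product with $y$ is $1$ for $k=1$ and $0$ otherwise. Therefore

$$t_k^2=(A^Tv_k)^T\Sigma(A^Tv_k)=2a\beta^2(v_k^Ty)^2+O(\beta^4).$$

So $t_1\asymp\beta$ and $t_2,t_3=O(\beta^2)$, and the leading exponents differ. Moreover, $b_0=0$, the vectors $b_1,b_2,b_3$ form a basis, and $z=b_1$. By (2.1) and (3.2),

$$L\asymp\frac{t_1^3}{t_1t_2t_3}\gtrsim\beta^{-2}.$$

Both densities tend to infinity as $R\to1_n1_n^T$, so neither mode is robust.

*Constant outputs.* Suppose that $R$ satisfies the requirement in Assumption 3.1(b), that $m\ge2$, and that $y=1_n\notin\operatorname{span}(H)$. Then $z=b_0$, and $\Sigma\asymp b_0b_0^T+\nu_1I_m$ as quadratic forms, where $\nu_1\to0$. Hence $L\asymp\nu_1^{-(m-1)/2}\to\infty$. The leading exponent is zero for $v=b_0$ and positive for $v\perp b_0$, so $G_\xi\to\infty$. The analogous failure of maximum likelihood for constant data is studied in [7].

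# SUPPLEMENTARY MATERIALS

**S1. Proofs for Section 3.2.**

PROOF OF LEMMA 3.1. (i) First take $c=\operatorname{sinc}$. With $\omega$ uniform on $[-1,1]$,

$$M(\beta)=\mathrm E[g(\beta\omega)g(\beta\omega)^*],\qquad g(u)=U^{-1}(e^{ius_j})_{j=1}^r.$$

This matrix is positive definite, because distinct exponentials are linearly independent on an interval. As $\beta\to\infty$, $C\to I_r$, so $K$ has a positive definite limit.

Taylor's formula gives $g_k(u)=(iu)^k/k!+O(|u|^r)$ for $0\le k<r$. As $\beta\to0$, the matrix $(\beta^{-j-k}M_{jk})$ therefore tends to the Gram matrix of the linearly independent functions $(i\omega)^k/k!$. Positive diagonal rescaling of $M$ does not change $K$, so $K$ has a positive definite limit at this end too.

By continuity, $K\succeq\delta I_r$ on $(0,\infty)$ for some $\delta>0$. Equivalently,

$$M(\beta)\succeq\delta\operatorname{diag}M(\beta)\succ0\qquad\text{for all }\beta>0.$$

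This inequality is linear in $M$. Replacing $\beta$ by $\beta\zeta$ and taking expectations proves it for every $c$ satisfying (P1).

(ii) Property (P2) applies to every entry of $M$. The diagonal entries show that $T^{-1}\dot T$ converges. Each $K_{jk}=M_{jk}/(t_jt_k)$ either vanishes for small $\beta$ or satisfies $\dot K_{jk}/K_{jk}\to\rho$ for some finite $\rho$.

Recall that $|K_{jk}|\le1$. If $\rho=0$, this gives $\dot K_{jk}\to0$. If $\rho\ne0$, then $\log|K_{jk}|=(\rho+o(1))\xi$ diverges, necessarily to $-\infty$. So $K_{jk}\to0$, and again $\dot K_{jk}\to0$.

(iii) As $\beta\to\infty$, $M$ tends to the positive definite matrix $(U^TU)^{-1}$. Near that matrix, $\log T$ and $K$ are smooth functions of $M$, so $\varepsilon\lesssim\|\dot C\|$. The nonzero entries of $\dot C$ have the form $\beta d\,c'(\beta d)$ with $d>0$, and (P3) finishes the proof. □

PROOF OF LEMMA 3.2. By (3.2), the largest eigenvalue of $\Sigma$ is $\asymp t_*^2$. Hence $\lambda\lesssim t_*^2$ and $|\Sigma|\gtrsim\lambda^{m-1}t_*^2$. In view of (2.1), it remains to show that $\lambda\,z^T\Sigma^{-1}z$ is bounded away from zero.

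Suppose that it tends to zero along a sequence. Pass to a subsequence on which every ratio $t_k^2/\lambda$ converges in $[0,\infty]$, and on which a unit eigenvector $v$ for $\lambda$ converges to some $v_0$. Let

$$F=\operatorname{span}\{b_k:\ t_k^2/\lambda\to\infty\}.$$

We claim that $z\notin F$. Given the claim, fix $u\perp F$ with $u^Tz=1$. Then $u^T\Sigma u\lesssim\lambda$ along the subsequence, by (3.2). The Cauchy–Schwarz inequality gives

$$1\le(u^T\Sigma u)(z^T\Sigma^{-1}z)\lesssim\lambda\,z^T\Sigma^{-1}z,$$

which is a contradiction.

*The claim under (a).* By (3.2), $t_k^2(b_k^Tv)^2\lesssim\lambda$, so $v_0\perp F$. Thus $F$ is spanned by fewer than $m$ of the $b_k$, and (a) says that $z\notin F$.

*The claim under (b).* No coordinate value is repeated, since a repetition would give a nonzero $h\perp1_n$ with $h^TR_lh\equiv0$. So $r_l=n$, and the matrix $C$ for coordinate $l$ is $R_l$.

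Row $j$ of $U_l^{-1}$ has inner product $1$ with $1_n$ if $j=0$, and $0$ otherwise. By (3.1), as $\beta_l\to0$ we have $t_{l,0}\to1$ and $t_{l,j}^2\asymp\nu_l$ for $j\ge1$. Together with Lemma 3.1(iii) and continuity, this shows that for all $\beta_l>0$,

$$t_{l,0}\asymp1,\qquad t_{l,j}\asymp t_{l,1}\lesssim1\quad(j\ge1).$$

The powers of coordinate $l$ alone span $\mathbb R^n$ and have weights $\gtrsim t_{l,1}$, so (3.2) gives $\lambda\gtrsim t_{l,1}^2$. Any $k\ne0$ has some $k_l\ge1$, and then $t_k^2\lesssim t_{l,1}^2\lesssim\lambda$. Hence $F\subseteq\operatorname{span}(A^T1_n)$, and (b) says that $z\notin F$. □
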